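\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{\sl Definition}
\newtheorem{construction}[lemma]{Construction}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Co}{\operatorname{Co}}
\newcommand{\cohproj}{{\sf cohproj}\,}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
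\newcommand{\cV}{\mathcal{V}}
\newcommand{\uL}{\underline{\mathcal{L}}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}

\numberwithin{equation}{section}

\begin{document}

\title{Covers of noncommutative projective lines in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} Primary 14A22; Secondary 14H60, 16G20, 16S38}

\begin{abstract}
Let $d \geq 3$ and let $\bP^1_d$ be Piontkovski's $d$th noncommutative projective line over $\mathbb{C}$. Chan and Nyman used helices on an elliptic curve to construct double covers of $\bP^1_d$, and suggested that helices on curves of higher genus might give coherent noncommutative curves of higher genus. We determine the covers which arise in this way. The orbit algebra of any helix in an Ext-finite abelian category is coherent and defines a finite flat cover of $\bP^1_d$. We characterize these covers, and show that all of them come from helices of vector bundles on any one curve of genus at least two. They include smooth noncommutative curves of arbitrarily large genus. In contrast, a helix generated by a line bundle on a normal projective variety gives the trivial cover unless the line bundle maps the variety onto an elliptic normal curve.
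\end{abstract}

\maketitle

\section{Introduction}
We work over $k=\mathbb{C}$, and call a $k$-linear abelian category {\it Ext-finite} if its spaces $\Hom$ and $\Ext^1$ are finite-dimensional. A morphism $f$ from a projective variety to $\bP^1$ is recorded by the line bundles $f^*\cO(i)$ and the Euler sequences which link them. In \cite{CN}, Chan and Nyman replace these data by a {\it helix}. This is a sequence $\uL=(\cL_i)_{i\in\bZ}$ in an abelian category, linked by exact sequences
$$
0 \longrightarrow \cL_{i} \longrightarrow \cL_{i+1}^{\oplus d} \longrightarrow \cL_{i+2} \longrightarrow 0,
$$
where $d=\dim \Hom(\cL_i,\cL_{i+1})$ will be called the {\it width}. Its orbit algebra $B_{\uL}=\bigoplus_{i,j}\Hom(\cL_i,\cL_j)$ receives a map from the $\bZ$-algebra associated to
$$
S=k\langle x_1,\ldots,x_d\rangle/(x_1^2+\cdots+x_d^2),
$$
the coordinate ring of Piontkovski's line $\bP^1_d=\cohproj S$ \cite{piont}. By \cite[Theorem 4.2]{CN}, this map induces a morphism of noncommutative spaces under three hypotheses, the principal one being that
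\begin{equation} \label{eqn.vanish}
\mbox{there is an $n$ such that } \Ext^1(\cL_i,\cL_{j})=0 \mbox{ whenever } j-i \geq n.
\end{equation}
The main application \cite[Theorem 1.1]{CN} concerns an elliptic curve $X$. For $d\geq 3$, the pair $(\cO_X,\cO_X(dp))$ extends to a helix with coherent, nonnoetherian orbit algebra. This yields a double cover of $\bP^1_d$ by Polishchuk's noncommutative elliptic curve ${\sf C}^{\theta_d}$ \cite{polish1}, where $\theta_d=-2d/(d-2+\sqrt{d^2-4})$.

Chan and Nyman have since treated longer exact sequences, again under a vanishing hypothesis \cite{CNlin}, and have classified the two-periodic helices on an elliptic curve, all of which give double covers \cite{CNtwo}. The introduction of \cite{CN} also proposes a search for coherent noncommutative curves of higher genus by means of helices on curves of higher genus. To our knowledge this has not been carried out. One obstacle is that (\ref{eqn.vanish}) fails for every helix of width $d \geq 3$ on such a curve (Remark \ref{rem.fail}).

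The purpose of this paper is to remove the vanishing hypothesis and to describe all covers which helices produce. The answer is phrased in terms of {\it covering algebras} (Definition \ref{def.cover}). These are $\bZ$-algebras which contain $S$, agree with it in degrees at most one, and are uniformly finite and free over it on both sides. A covering algebra has a {\it genus}, read off from its Hilbert function as for a projective curve. Two $\bZ$-algebras containing $S$ {\it have the same tail} if they are isomorphic over $S$ after restriction to sufficiently negative indices, in which case they define the same cover of $\bP^1_d$. Writing $s_n=\dim S_n$, we prove the following

\begin{theorem} \label{thm.main}
Let $d \geq 3$, and let $Y$ be any smooth projective curve of genus at least two.
\begin{enumerate}
\item For every helix $\uL$ of width $d$ in an Ext-finite category, $B_{\uL}$ is coherent and nonnoetherian, restriction of scalars induces a functor $\cohproj B_{\uL} \to \bP^1_d$, and $B_{\uL}$ has the same tail as a covering algebra.

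\item Conversely, every covering algebra has the same tail as the orbit algebra of a helix of semistable vector bundles on $Y$.

\item For every $m \geq 2$ there is a helix $\uL$ of vector bundles on $Y$, of width $d$, whose cover has genus $1+ds_{2m-1}$ and is smooth: $\cohproj B_{\uL}$ is a hereditary Ext-finite category with Serre duality, derived equivalent to the path algebra of a wild quiver.

\item Let $\cL$ be a line bundle with $h^0(\cL)=d$ on a normal projective variety of any dimension. Then $(\cO,\cL)$ extends to a helix if and only if $\cL$ is globally generated and the image of the associated map to $\bP^{d-1}$ is not a rational normal curve. The resulting cover is the double cover ${\sf C}^{\theta_d} \to \bP^1_d$ if the image is an elliptic normal curve, and is an equivalence otherwise.
\end{enumerate}
\end{theorem}

Thus the proposal of \cite{CN} succeeds, by part (3), but by part (4) it cannot succeed with a helix generated by line bundles. We remark that the helices in (2) and (3) are built from extensions of stable bundles of equal slope, and we do not know which covers arise from helices of stable bundles. The case $d=2$, and the categories without Hom-finiteness allowed in \cite{CN}, are not considered here.

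The elliptic double cover of \cite{CN} is a tool in the proofs of both (2) and (3). Other borrowed ideas are credited where they are used.

\section{Euler complexes and covering algebras}
In this section we collect the module theory we need. Fix $d \geq 3$, and put
$$
\alpha=\frac{d+\sqrt{d^2-4}}{2}, \qquad s_n=\frac{\alpha^{n+1}-\alpha^{-n-1}}{\alpha-\alpha^{-1}} \quad (n \in \bZ).
$$
Then $s_{-n}=-s_{n-2}$ and $s_{n+1}>\alpha s_n$, and $(s_n)$ satisfies
\begin{equation} \label{eqn.rec}
a_{n+1}-da_n+a_{n-1}=0.
\end{equation}
The algebra $S$ is regular of dimension two and nonnoetherian \cite{zhang}, it is coherent \cite[Theorem 1.2]{piont}, and $\dim S_n=s_n$ for $n \geq -1$. All modules are graded. The anti-automorphism fixing each $x_a$ identifies left and right $S$-modules.

For an $S$-module $M$, the groups $\Tor^S_*(k,M)_n$ are the homology of the {\it Euler complex}
$$
0 \longrightarrow M_{n-2} \xrightarrow{\,y \mapsto (x_ay)\,} M_{n-1}^{\oplus d} \xrightarrow{\,(y_a) \mapsto \sum x_ay_a\,} M_n \longrightarrow 0.
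$$
The same complexes compute $\Ext^*_S(k,M)$. The kernel of the first map is the degree $n-2$ part of the socle. We call $M$
\begin{itemize}
\item {\it torsion-free} if its socle is zero,
\item {\it saturated} if its Euler complexes are left exact,
\item {\it regular} if its Euler complexes are exact and each $M_n$ is finite-dimensional,
\item {\it of finite type} if each $M_n$ is finite-dimensional and $M_{\geq 0}$ is finitely presented.
\end{itemize}
Regular modules and finitely generated free modules are of finite type, as is the cokernel of a map between modules of finite type.

\begin{lemma} \label{lemma.sat}
\begin{enumerate}
\item A left bounded module $M$ is saturated if and only if it is free. If its components are finite-dimensional, it then has $\dim M_n-d\dim M_{n-1}+\dim M_{n-2}$ basis elements of degree $n$.
\item Let $M' \subset M$. If $M'$ is saturated and $M$ is torsion-free, then $M/M'$ is torsion-free. If $M$ is saturated and $M/M'$ is torsion-free, then $M'$ is saturated.
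\item If $M$ is torsion-free and $N$ is saturated, then every embedding $M_{\geq n} \to N$ extends to an embedding $M \to N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the graded Nakayama lemma, and (2) follows from the long exact sequence for $\Tor$. For (3), call the embedding $\phi$. If $y \in M_{n-1}$, there is a unique $z \in N_{n-1}$ with $x_az=\phi(x_ay)$ for all $a$. Put $\phi(y)=z$. This is injective because $M$ is torsion-free, and we continue by induction.
\end{proof}

The next estimate will take the place of (\ref{eqn.vanish}).

\begin{lemma} \label{lemma.count}
Let $N$ be an $S$-module with finite-dimensional components whose Euler complexes are exact in the middle, and let $\sigma_n$ be the dimension of its socle in degree $n$. Then
$$
\sum_{n \geq 0} s_n\sigma_n \leq \dim N_0,
$$
and, for every hyperplane $W \subset S_1$,
$$
\sigma_0+\sigma_1+2\sum_{n \geq 2}\sigma_n \leq \dim\{y \in N_0 : Wy=0\}.
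$$
\end{lemma}

\begin{proof}
Fix $q \geq 0$. Put $T_n=0$ for $n>q$, and $T_n=\{y \in N_n : S_1y \subset T_{n+1}\}$ for $n \leq q$. Let $t_n=\dim T_n$. For $n \leq q$, exactness in the middle shows that $T_n$ maps onto the kernel of $T_{n+1}^{\oplus d} \to T_{n+2}$, with kernel of dimension $\sigma_n$. Hence $c_n:=t_n-dt_{n+1}+t_{n+2} \geq \sigma_n$. By (\ref{eqn.rec}),
$$
t_0=\sum_{n=0}^q s_nc_n, \qquad t_1=\sum_{n=0}^q s_{n-1}c_n.
$$
As $q$ is arbitrary, the first inequality follows. The subspace of $T_0$ killed by $W$ has dimension at least $t_0-(d-1)t_1=\sum (s_{n-1}-s_{n-2})c_n$. The coefficient of $c_n$ is $1$ for $n=0,1$ and at least $d-1 \geq 2$ for $n \geq 2$, which gives the second inequality.
\end{proof}

We regard a $\bZ$-algebra $A$ as a $k$-linear category with object set $\bZ$, and write $A(i,j)$ for the morphisms from $i$ to $j$. These have degree $j-i$, and form the space denoted $A_{-j,-i}$ in \cite{CN}. Left modules, such as $A(i,-)$, are covariant functors. Right modules, such as $A(-,j)$, are contravariant functors, with the value at $i$ placed in degree $-i$. We view $S$ as a $\bZ$-algebra via $S(i,j)=S_{j-i}$.

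For coherent $A$, the category $\cohproj A$ is the quotient of the category of coherent right modules by the finite-dimensional ones \cite{polish}. A module and its truncations become isomorphic there, so $\cohproj A$ depends only on the restriction of $A$ to the objects $i \leq j_0$, for any $j_0$. The same holds for the functor given by restriction of scalars to $S$.

\begin{definition} \label{def.cover}
A {\it covering algebra} is a $\bZ$-algebra $A \supset S$ with finite-dimensional components such that
\begin{enumerate}
\item $A(i,j)=S(i,j)$ for $j-i \leq 1$,
\item all $A(i,-)$ and $A(-,j)$ are free $S$-modules, and
\item there are an integer $n_0$ and a solution $H:\bZ \to \bZ$ of (\ref{eqn.rec}) such that $\dim A(i,j)=H(j-i)$ whenever $j-i \geq n_0$.
\end{enumerate}
The {\it genus} of $A$ is $1-H(0)$.
\end{definition}

The function $H$ plays the part of the Hilbert polynomial, and depends only on the tail. By Lemma \ref{lemma.sat}(1), the modules in (2) are generated by elements of $A$ of degree at most $n_0+1$. If $A(-,j)$ has $m_n$ basis elements in $A(j-n,j)$, then $H(l)=\sum m_ns_{l-n}$ for large $l$, hence for all $l$. Therefore
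\begin{equation} \label{eqn.genus}
1-H(0)=\sum_{n \geq 2}m_ns_{n-2}.
\end{equation}
The opposite of a covering algebra, reindexed by $i \mapsto -i$, is again a covering algebra.

\begin{example}
A connected graded algebra $A \supset S$ with $A_1=S_1$, finite and free over $S$ on both sides, gives a covering algebra. Square-zero extensions of $S$ by $\bigoplus_{n \geq 2}S(-n)^{\oplus m_n}$ show that every finitely supported sequence $(m_n)_{n \geq 2}$ occurs, and so does every genus.
\end{example}

\section{Helices}
Throughout this section, ${\sf C}$ is an Ext-finite category. An {\it Euler chain} in ${\sf C}$ is a sequence $\uL$ with morphisms $x_1,\ldots,x_d:\cL_i \to \cL_{i+1}$ for each $i$, such that the sequences
\begin{equation} \label{eqn.euler}
0 \longrightarrow \cL_i \xrightarrow{(x_a)} \cL_{i+1}^{\oplus d} \xrightarrow{\sum x_a} \cL_{i+2} \longrightarrow 0
\end{equation}
are exact. Its orbit algebra $B=B_{\uL}$, with $B(i,j)=\Hom(\cL_i,\cL_j)$, receives a map from $S$, and all $B(i,-)$ and $B(-,j)$ are saturated.

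An Euler chain is a {\it helix} if, for all $i$, $\End \cL_i=k$ and the $x_a$ form a basis of $\Hom(\cL_i,\cL_{i+1})$. This agrees with \cite[Definition 3.1]{CN}. Indeed, the division rings there equal $k$ in our setting, and condition (5) there identifies $\Hom(\cL_{i+1},\cL_{i+2})$ with the dual of $\Hom(\cL_i,\cL_{i+1})$, so that choosing successive dual bases gives (\ref{eqn.euler}).

\begin{example} \label{ex.elliptic}
We fix an elliptic curve $X$ and a point $p \in X$, and reserve the notation $\underline{\cE}$ for the helix with $\cE_{-1}=\cO_X$ and $\cE_0=\cO_X(dp)$. We will use the following facts from \cite[Section 5]{CN}; for ampleness see also \cite[Proposition 4.3]{CNtwo}.

The $\cE_i$ are stable bundles with strictly increasing slopes, which tend to $\theta:=\theta_d$ as $i \to -\infty$. Since $\cE_{-1-i} \cong \cE_i^*(dp)$, they tend to $\theta':=d-\theta$ as $i \to \infty$. Each $B_{\underline{\cE}}(-,j)$ is free over $S$ on two elements, of degrees $0$ and $2$.

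The category ${\sf C}^{\theta}$ is the heart of a bounded $t$-structure on $D^b(X)$. Its objects are the direct sums of torsion sheaves, semistable bundles of slope $>\theta$, and shifts $\cV[1]$ of semistable bundles of slope $<\theta$. The sequence $\underline{\cE}$ is {\it ample} in ${\sf C}^\theta$: each epimorphism stays surjective under $\Hom(\cE_i,-)$ for $i \ll 0$, and for each $i_0$ every object is a quotient of a finite sum of objects $\cE_i$ with $i \leq i_0$. By \cite[Theorem 2.4]{polish}, an ample sequence identifies its category with ${\sf cohproj}$ of its orbit algebra, by means of truncations of $\cF \mapsto \bigoplus_i \Hom(\cE_i,\cF)$.
\end{example}

\begin{remark} \label{rem.fail}
Consider a helix on a smooth projective curve of genus $g$. The ranks $r_i$ and degrees $e_i$ satisfy (\ref{eqn.rec}). If one rank were zero, all would be, and then all $e_i=1$, which is impossible. So the ranks are positive, and therefore unbounded. This excludes $g=0$, where simple bundles have rank one. For $g \geq 2$ and fixed $l$,
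$$
\chi(\cL_i,\cL_{i+l})=(r_ie_{i+l}-r_{i+l}e_i)-(g-1)r_ir_{i+l}
$$
is unbounded below, as the first term does not depend on $i$. Hence (\ref{eqn.vanish}) fails.
\end{remark}

For the rest of the section, $\uL$ is a helix in ${\sf C}$ and $B=B_{\uL}$.

\begin{proposition} \label{prop.free}
We have $B(i,j)=0$ for $i>j$, and all $B(-,j)$ and $B(i,-)$ are finitely generated free $S$-modules with a basis containing the identity. If $m_{j,n}$ is the number of basis elements of $B(-,j)$ in $B(j-n,j)$, then
\begin{equation} \label{eqn.bound}
\sum_{n \geq 2}m_{j,n}s_{l-j+n-2} \leq \dim \Ext^1(\cL_l,\cL_j) \qquad \mbox{for all } l \geq j.
\end{equation}
\end{proposition}

\begin{proof}
A map $\cL_{j+1} \to \cL_j$ amounts to scalars $c_a$ with $\sum c_ax_a=0$ on $\cL_{j-1}$, so it is zero. Each $\cL_{i+1}$ is a quotient of $\cL_i^{\oplus d}$, so $B(i,j)=0$ for all $i>j$. By Lemma \ref{lemma.sat}(1), $B(-,j)$ is free, and the identity spans its lowest component.

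Put $N_q=\Ext^1(\cL_{l-q},\cL_j)$. The long exact sequences of (\ref{eqn.euler}) show that the Euler complexes of $N$ are exact in the middle, and that the cokernel of $B(i+1,j)^{\oplus d} \to B(i,j)$ is the socle of $N$ in degree $l-i-2$. Lemma \ref{lemma.count} now gives (\ref{eqn.bound}), and with it finite generation. For $B(i,-)$, pass to ${\sf C}^{op}$.
\end{proof}

\begin{cor} \label{cor.coh}
The algebra $B$ is coherent and nonnoetherian. Restriction of scalars induces functors ${\sf Proj}\,B \to {\sf Proj}\,S$ and $\cohproj B \to \bP^1_d$.
\end{cor}

\begin{proof}
Since $S$ is coherent and each $B(-,j)$ is a coherent $S$-module, $B$ is coherent \cite[Proposition 1.3]{polish}, and finitely presented $B$-modules are finitely presented over $S$. This gives the second functor. The proof of \cite[Theorem 4.2]{CN} gives the first, as it needs only that $B$ is connected and that the positive degree part of each $B(-,j)$ is finitely generated. Finally, $-\otimes_SB$ is exact and faithful because each $B(i,-)$ is free with summand $S(i,-)$. So a strictly increasing chain in $S(-,0)$ gives one in $B(-,0)$.
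\end{proof}

\begin{proposition} \label{prop.tail}
There are a covering algebra $A \subset B$ and an integer $j_0$ such that $A(i,j)=B(i,j)$ for all $j \leq j_0$.
\end{proposition}

\begin{proof}
We first show that the Hilbert function of $B$ stabilizes. For $j \leq -3$ we have $\Hom(\cL_0,\cL_{j+2})=0$, so $\Ext^1(\cL_0,\cL_j) \to \Ext^1(\cL_0,\cL_{j+1})^{\oplus d}$ is injective. Thus, for $j \leq -2$, the space $\Ext^1(\cL_0,\cL_j)$ embeds in $\Hom_k(S_{-j-2},\Ext^1(\cL_0,\cL_{-2}))$. Taking $l=0$ in (\ref{eqn.bound}) and dividing by $s_{-j-2}$, we get
$$
\sum_{n \geq 2}m_{j,n}\alpha^n \leq \dim\Ext^1(\cL_0,\cL_{-2}).
$$
Hence only finitely many polynomials $h_j(t)=\sum_n m_{j,n}t^n$ occur for $j \leq -2$. Let $n_0$ bound their degrees.

As $B(i,-)$ is free, $\dim B(i,j+1) \geq \alpha \dim B(i,j)$. Moreover, $\dim B(i,j)/s_{j-i}$ tends to $h_j(\alpha^{-1})$ as $i \to -\infty$. So $h_j(\alpha^{-1})$ is nondecreasing in $j$, and is therefore constant for $j \leq j_0$, for some $j_0 \leq -2$. Its Galois conjugate $h_j(\alpha)$ is then constant too. It follows that $H(l):=\sum_n m_{j,n}s_{l-n}$ is independent of $j \leq j_0$, and
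\begin{equation} \label{eqn.stable}
\dim B(i,j)=H(j-i) \qquad \mbox{for } j \leq j_0,\ j-i \geq n_0.
\end{equation}

Let $A(i,j)$ consist of those $b \in B(i,j)$ such that, for every $n$, we have $bS_{n'} \subset S_nB$ for all large $n'$. This defines a subalgebra containing $S$. Clearly $B(-,j)/A(-,j)$ is torsion-free. So is $B(i,-)/A(i,-)$, because a homogeneous element $y$ of a free module $M$ with $S_1y \subset S_{\geq n+1}M$ lies in $S_{\geq n}M$. By Lemma \ref{lemma.sat}, $A$ satisfies conditions (1) and (2) of Definition \ref{def.cover}. By (\ref{eqn.stable}) and Lemma \ref{lemma.sat}(1), $B(i,j)=S_1B(i,j-1)$ when $j \leq j_0$ and $j-i \geq n_0+2$. Hence $A(i,j)=B(i,j)$ for all $j \leq j_0$.

It remains to check condition (3) for $j>j_0$. Put $A'(i,j)=S_{j-j_0}B(i,j_0)$. This is the $j$th component of the free summand of $B(i,-)$ generated by the $B(i,j')$ with $j' \leq j_0$. So by (\ref{eqn.stable}) and Lemma \ref{lemma.sat}(1), it has dimension $H(j-i)$ for $i \ll 0$. Now $A'(-,j)$ is a finitely generated $S$-submodule of $A(-,j)$, and every element of $A(-,j)/A'(-,j)$ is killed by some $S_{n'}$. On the other hand, $B(-,j)/A'(-,j)$ is finitely presented, so by coherence its $\Tor_2$, which is its socle, is finite-dimensional. Thus $A(i,j)=A'(i,j)$ for $i \ll 0$.

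It follows that $A(-,j)$ is finitely generated and that its basis satisfies (\ref{eqn.genus}). That equation bounds the degrees of the basis elements independently of $j$, and (3) follows.
\end{proof}

\section{The main theorem}
In this section we prove the converse of Proposition \ref{prop.tail}. Let $A$ be a covering algebra. We call an $A$-module regular, torsion-free or of finite type if it is so over $S$. The components of a regular module form an Euler chain of vector spaces, and we will recover $A$ from such a module by a double centralizer argument.

For a regular $A$-module $Z$, let $\langle Z \rangle$ be the smallest class of regular $A$-modules which contains $Z$ and is closed under isomorphisms, finite direct sums, regular submodules and regular quotients. The key point is that a single $Z$ accounts for everything.

\begin{lemma} \label{lemma.Z}
There is a regular $A$-module $Z$ such that every torsion-free $A$-module of finite type embeds in a member of $\langle Z \rangle$. In particular, $\langle Z \rangle$ contains all regular $A$-modules.
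\end{lemma}

\begin{proof}
Suppose first that $A=S$. We use Example \ref{ex.elliptic}. For $\cF \in {\sf C}^\theta$, let $\Gamma(\cF)$ be the saturated $S$-module with components $\Hom(\cE_{-n},\cF)$. Call $\cF$ {\it good} if it has no summand which is a semistable bundle with slope in $(\theta,\theta')$. For good $\cF$ we have $\Hom(\cE_i,\cF[q])=0$ for all $i$ and all $q \neq 0$. Hence $\Gamma(\cF)$ is regular, and $\Gamma$ takes triangles of good objects to short exact sequences.

Let $M$ be torsion-free of finite type, viewed as a right module. By Proposition \ref{prop.free}, $M_{\geq 0}$ embeds in $M_{\geq 0}\otimes_S B_{\underline{\cE}}$. This is a coherent $B_{\underline{\cE}}$-module, so it agrees in high degrees with some $\Gamma(\cF)$. By Lemma \ref{lemma.sat}(3), $M$ embeds in $\Gamma(\cF)$. Replacing each summand of $\cF$ which is a bundle $\cV$ by $\cV(np)$ with $n \gg 0$, we may assume that $\cF$ is good.

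Let $D=cp$, where $c>\theta'-\theta+4$ is an integer, and put $Z=\Gamma(\cO_D)$. We show that $\Gamma(\cF) \in \langle Z \rangle$ for all good $\cF$. For a semistable bundle $\cV$ of rank $r$ there is a triangle
$$
\cV \longrightarrow \cO_D^{\oplus r} \longrightarrow \cV(-D)[1],
$$
whose terms are good if $\cV$ has slope in $(\theta',\theta+c)$. This settles the semistable bundles with slope in $(\theta',\theta'+4)$ and the shifts of those with slope in $(\theta-4,\theta)$. The other slopes follow by induction from the exact sequences
$$
0 \longrightarrow \cV \longrightarrow \cV(2p)^{\oplus 2} \longrightarrow \cV(4p) \longrightarrow 0
$$
and their shifts. Lastly, an indecomposable torsion sheaf is the cokernel of a map between good line bundles.

Now let $A$ be arbitrary. By symmetry we may work with left modules. Restriction to $S$ has a right adjoint $\Co(M)_i=\Hom_S(A(i,-),M)$, which is exact since $A(i,-)$ is free. The Euler complexes of $\Co(M)$ arise by applying $\Hom_S(-,M)$ to
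$$
0 \longrightarrow A(i+2,-) \longrightarrow A(i+1,-)^{\oplus d} \longrightarrow A(i,-) \longrightarrow 0.
$$
By Definition \ref{def.cover}, this is a free resolution of a finite-dimensional $S$-module. If $M$ is regular, then $\Ext^*_S(k,M)=0$, so $\Co(M)$ is regular. Therefore $\Co$ maps $\langle Z \rangle$ into $\langle \Co(Z) \rangle$. An $S$-linear embedding of an $A$-module in $M$ gives, by adjunction, an $A$-linear embedding in $\Co(M)$. So $\Co(Z)$ has the required property.
\end{proof}

\begin{proposition} \label{prop.findim}
There are a finite-dimensional algebra $\Lambda$, a helix of finite-dimensional $\Lambda$-modules with orbit algebra $B$, and a homomorphism $A \to B$ over $S$ such that $A(i,j) \to B(i,j)$ is bijective whenever $i \geq 0$ or $j \leq 0$.
\end{proposition}

\begin{proof}
Let $\cD$ be a finite set of regular left $A$-modules, let $R$ be their direct sum, and put $\Lambda=\End_A(R)$. An endomorphism of $R$ is determined by its effect on $R_0$, so $\Lambda$ is finite-dimensional. The $R_i$ form an Euler chain of $\Lambda$-modules, whose orbit algebra $B$ receives a map from $A$. An element of $B(i,j)$ is a family $\phi=(\phi_M:M_i \to M_j)_{M \in \cD}$ of linear maps commuting with all $A$-linear maps between members of $\cD$.

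Let $Z$ be as in Lemma \ref{lemma.Z}. Call $\cD$ {\it rooted} if it can be listed, starting with $Z$, so that each later member is isomorphic to a direct sum of earlier ones, or to a submodule or quotient of an earlier one. In this case $\phi$ is determined by $\phi_Z$. By Lemma \ref{lemma.Z}, every finite set of regular modules lies in a rooted one.

Fix $c \in \bZ$. We claim that $A(c,-) \to B(c,-)$ is bijective for every rooted $\cD$ containing a certain finite set of modules. Using Lemmas \ref{lemma.Z} and \ref{lemma.sat}(2), embed $A(c,-)$ in a regular module $U$, and embed $U/A(c,-)$ in a regular module $U'$. Let $u \in U_c$ be the image of the identity. For each $z$ in a basis of $Z_c$, the submodule of $U \oplus Z$ generated by $(u,-z)$ is isomorphic to $A(c,-)$. So the quotient is torsion-free of finite type, and embeds in a regular module $U^z$. The induced map $Z \to U^z$ is injective, and $u$ and $z$ have the same image in $U^z$.

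Suppose that $\cD$ is rooted and contains $U$, $U'$ and the $U^z$, and let $\phi \in B(c,j)$. Since $u$ maps to zero in $U'$, so does $\phi_U(u)$. Thus $\phi_U(u)=au$ for a unique $a \in A(c,j)$. Then $\phi-a$ kills $u$, hence kills the image of $z$ in $U^z$, and hence kills $z$. So $(\phi-a)_Z=0$ and $\phi=a$, proving the claim.

Vector space duality exchanges regular left and right modules. The same argument for $A^{op}$ therefore gives a finite set whose presence in a rooted $\cD$ makes $A(-,c) \to B(-,c)$ bijective. Choose a rooted $\cD$ for which $A(i,j) \to B(i,j)$ is bijective when $i \in \{0,1\}$ or $j \in \{-1,0\}$. Both algebras are saturated on both sides, and a component of a saturated module is the kernel of a map formed from the next two. So the map is bijective whenever $i \geq 0$ or $j \leq 0$. This range contains all pairs with $j-i \leq 1$, so $(R_i)$ is a helix.
\end{proof}

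To move this helix to a curve we use the wildness of vector bundles in genus at least two, which is well known (see \cite{DG}). We need an exact and fully faithful embedding, so we give the details.

\begin{construction} \label{con.glue}
Let $\cV_1,\ldots,\cV_n$ be bundles on a smooth projective curve. Let $Q$ be a quiver on $\{1,\ldots,n\}$ in which each arrow $\xi:t \to u$ has $t<u$ and is labelled by a class in $\Ext^1(\cV_t,\cV_u)$. Cover the curve by two affine open sets, and represent each label by a map $\xi:\cV_t \to \cV_u$ on their intersection. For a representation $M$ of $Q$, take $\bigoplus_t M_t \otimes \cV_t$ on each open set, and glue by the unipotent automorphism $1+\sum_\xi M_\xi \otimes \xi$. This defines an exact functor $F$ from finite-dimensional representations of $Q$ to vector bundles. It sends the simple representation $k_t$ to $\cV_t$, and the extension defined by an arrow to its label.
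\end{construction}

\begin{theorem} \label{thm.realize}
Let $Y$ be a smooth projective curve of genus $g \geq 2$. Every covering algebra has the same tail as the orbit algebra of a helix of semistable bundles on $Y$.
\end{theorem}

\begin{proof}
Let $\Lambda$ be as in Proposition \ref{prop.findim}, with basis $\lambda_1=1,\lambda_2,\ldots,\lambda_e$. Choose nonisomorphic stable bundles $\cV_1,\cV_2$ of degree one and rank $r$, where $r^2(g-1) \geq e$. There are no nonzero maps between them, so by Riemann--Roch there are independent classes $\xi_1,\ldots,\xi_e \in \Ext^1(\cV_1,\cV_2)$. For a $\Lambda$-module $M$, apply Construction \ref{con.glue} to the representation given by the maps $\lambda_1,\ldots,\lambda_e:M \to M$. We obtain an exact functor $F$ and extensions
$$
0 \longrightarrow M \otimes \cV_2 \longrightarrow F(M) \longrightarrow M \otimes \cV_1 \longrightarrow 0
$$
of class $\sum \lambda_t \otimes \xi_t$. In particular, $F(M)$ is semistable.

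A map $F(M) \to F(M')$ induces, and is determined by, a pair of linear maps $\phi_1,\phi_2:M \to M'$, and these satisfy $\phi_2\lambda_t=\lambda_t\phi_1$ for all $t$. Taking $t=1$ gives $\phi_1=\phi_2$, and this map is then $\Lambda$-linear. So $F$ is fully faithful. It therefore takes the helix of Proposition \ref{prop.findim} to a helix with the same orbit algebra.
\end{proof}

\section{An application: smooth covers of $\bP^1_d$ of large genus}
The goal of this section is to find helices whose covers are smooth and have large genus. We obtain them by covering the noncommutative elliptic curve ${\sf C}^{\theta}$ by a tilt of the category of representations of a wild quiver.

We write $[\cF] \in \bZ^2$ for the column vector (rank, degree) of $\cF \in D^b(X)$, so that $\chi(v,w)=\det(v,w)$. A stable bundle $\cV$ defines an autoequivalence $T_{\cV}$, sending $\cF$ to the cone of the evaluation map $\RHom(\cV,\cF)\otimes \cV \to \cF$ \cite{ST}. It acts on $\bZ^2$ by $T_v(w)=w-\chi(v,w)v$, where $v=[\cV]$. Put
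$$
P=T_{(0,1)}=\begin{pmatrix} 1&0\\1&1\end{pmatrix}, \quad U=T_{(1,0)}^{-1}=\begin{pmatrix} 1&1\\0&1\end{pmatrix}, \quad \Delta=PU^{-1}P=\begin{pmatrix} 0&-1\\1&0\end{pmatrix}.
$$
The matrix $\gamma_0=P^{d+1}U^{d-2}P$ sends $(1,0)$ to $(d-1,d^2)$ and $(1,d)$ to $(d^2-d-1,d^3-d)$. Hence $\gamma_0[\cE_i]=[\cE_{i+2}]$ for all $i$.

The following lemma is a quasipositive factorization of the kind studied in \cite{orevkov}. For the link between products of transvections and acyclic quivers, compare \cite{mandel}.

\begin{lemma} \label{lemma.matrix}
Let $m \geq 2$. There are primitive vectors $v_1,\ldots,v_n$ of positive rank and nonincreasing slope, with $v_1=\cdots=v_6 \neq v_n$, such that $-T_{v_1}\cdots T_{v_n}$ is conjugate to $\gamma_0^m$ in $SL_2(\bZ)$.
\end{lemma}

\begin{proof}
Let $\mathcal{P}$ be the set of products $T_{v_1}\cdots T_{v_n}$ in which the $v_t$ are primitive, have nonnegative entries, and have nonincreasing slopes in $[0,\infty]$. If $W \in \mathcal{P}$, then $PW$ and $WU^{-1}$ lie in $\mathcal{P}$. So do $PWP^{-1}$ and $UWU^{-1}$, since $P$ and $U$ preserve the first quadrant and the order of slopes. We have
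$$
\Delta P^{-1}=U\Delta=PU^{-1}, \qquad \Delta U^{-1}=P\Delta, \qquad \Delta^2=-1.
$$
Thus $\mathcal{W}=\{w : w\Delta \in \mathcal{P}\}$ contains $U$, and if it contains $w$, it contains $Pw$, $wP$, $PwU$ and $UwP$.

Put $a=d-2$ and $b=d+2$. Then $P^bU^a$ and $U^aP^b$ lie in $\mathcal{W}$. By induction, so do all their positive powers, since
$$
(P^bU^a)^{l+1}=P^b(U^aP^b)^lU^a, \qquad (U^aP^b)^{l+1}=U^a(P^bU^a)^lP^b.
$$
Let $W=(U^aP^b)^{m-1}\Delta \in \mathcal{P}$. Then $-\gamma_0^m$ is conjugate to $-(P^bU^a)^m=P^bWP^{-a}\Delta$, and hence to
$$
P^6(P^{a-1}WP^{1-a})U^{-1} \in \mathcal{P}.
$$
A final conjugation by $U$ makes all the ranks positive.
\end{proof}

Fix such vectors, and choose stable bundles $\cV_t$ on $X$ of class $v_t$ with pairwise distinct determinants. Let $Q$ be the quiver whose arrows $t \to u$, for $t<u$, are a basis of $\Ext^1(\cV_t,\cV_u)$. There is such an arrow exactly when $v_t \neq v_u$. So $Q$ is connected, and it is wild since it contains a star with six leaves.

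Let $\Lambda$ be the path algebra, and let $\tau=\Lambda^*[-1]\otimes^L_\Lambda-$, so that $\tau[1]$ is the Serre functor of $D^b(\Lambda)$. Construction \ref{con.glue} gives a functor $F=\cG\otimes^L_\Lambda -:D^b(\Lambda) \to D^b(X)$, where $\cG=F(\Lambda)$, with right adjoint $G=\RHom(\cG,-)$. The functor $F$ kills no nonzero object, and is faithful on modules. Since $\Hom(\cV_t,\cV_u)=0$ for $t<u$, d\'evissage shows that $F$ induces
\begin{equation} \label{eqn.directed}
\RHom(M,M') \cong \RHom(FM,FM')
\end{equation}
whenever every vertex in the support of $M$ precedes every vertex in the support of $M'$.

Put $\gamma=T_{\cV_1}\cdots T_{\cV_n}[-1]$. The next lemma is an instance of the gluing of spherical functors (see \cite{barbacovi}). We prove it directly in the form we need.

\begin{lemma} \label{lemma.spherical}
\begin{enumerate}
\item For $\cF \in D^b(X)$, the counit fits into a triangle $\gamma\cF \to FG\cF \to \cF$.
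\item For $M \in D^b(\Lambda)$, we have $F\tau M \cong \gamma FM$.
\item The functor $F\tau^{-1}$ is right adjoint to $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $G_t$ be right adjoint to the restriction of $F$ to the admissible subcategory generated by $k_t,\ldots,k_n$, and put $G_{n+1}=0$. Let $C_t$ be the cone of $FG_t\cF \to \cF$. As $\RHom(k_u,k_t)=0$ for $u>t$, there is a triangle $G_{t+1}\cF \to G_t\cF \to K\otimes k_t$ with $K$ a complex of vector spaces. The octahedral axiom gives a triangle $K \otimes \cV_t \to C_{t+1} \to C_t$, and a morphism of triangles
$$
\begin{array}{ccccc}
\RHom(k_t,G_{t+1}\cF) & \to & \RHom(k_t,G_t\cF) & \to & K \\
\downarrow && \downarrow && \downarrow \\
\RHom(\cV_t,FG_{t+1}\cF) & \to & \RHom(\cV_t,\cF) & \to & \RHom(\cV_t,C_{t+1}).
\end{array}
$$
The first two vertical maps are isomorphisms, by (\ref{eqn.directed}) and by adjunction, and hence so is the third. Thus $K\otimes \cV_t \to C_{t+1}$ is the evaluation map, and $C_t \cong T_{\cV_t}C_{t+1}$. This proves (1).

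For (2), we first show that $F$ is fully faithful on projective modules. Let $\Pi_t$ be the projective cover of $k_t$, and let $\Pi_t^u$ be its largest quotient supported on $\{1,\ldots,u\}$. For $u>t$ we have $\RHom(\Pi_t^u,k_u)=0$, so $\Pi_t^u$ is the universal extension of $\Pi_t^{u-1}$ by copies of $k_u$. By (\ref{eqn.directed}), $F\Pi_t^u \cong T_{\cV_u}^{-1}F\Pi_t^{u-1}$. As $F\Pi_t^t=\cV_t$, the bundle $F\Pi_t$ is simple, hence stable. Checking on simple modules, we also have
$$
\chi(FM,FM')=\chi(M,M')-\chi(M',M).
$$

Let $t<u$. If $v_t \neq v_u$, then $\chi(F\Pi_u,F\Pi_t)=\dim\Hom(\Pi_u,\Pi_t)>0$. By stability this is the dimension of $\Hom(F\Pi_u,F\Pi_t)$, and $\Hom(F\Pi_t,F\Pi_u)=0$. If $v_t=v_u$, then $\Pi_t$ and $\Pi_u$ have isomorphic radicals. So $F\Pi_t$ and $F\Pi_u$ have the same class and different determinants, and there are no nonzero maps between them. Since $F$ is faithful, it is fully faithful on projectives.

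By Serre duality, the complex of bimodules $\RHom(\cG,\cG)$ therefore has cohomology $\Lambda$ in degree zero and $\Lambda^*$ in degree one. This gives a triangle $M \to GFM \to \tau M$ whose first map is the unit. After we apply $F$, that map becomes a section of the counit, so (2) follows from (1).

Part (3) is Serre duality in the two categories:
$$
\Hom(G\cF,M) \cong \Hom(\tau^{-1}M,G\cF[1])^* \cong \Hom(F\tau^{-1}M,\cF[1])^* \cong \Hom(\cF,F\tau^{-1}M). \qedhere
$$
\end{proof}

Let ${\sf H} \subset D^b(\Lambda)$ consist of the direct sums of indecomposable modules which are not preprojective and of shifts $M[1]$ of preprojective modules. This is the tilt of the module category at a split torsion pair \cite{HRS}. It is the heart of a bounded $t$-structure, and $\Hom(M,M'[q])=0$ for $M,M' \in {\sf H}$ and $q \geq 2$ because the pair splits. So ${\sf H}$ is hereditary and $D^b({\sf H}) \simeq D^b(\Lambda)$. Moreover $\tau{\sf H}={\sf H}$, so ${\sf H}$ has Serre duality. For each $M \in {\sf H}$, the object $\tau^lM$ is a module for $l \gg 0$.

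\begin{theorem} \label{thm.smooth}
There is a helix $\uL$ of width $d$ in ${\sf H}$ with $\cohproj B_{\uL} \simeq {\sf H}$. Its cover has genus $1+ds_{2m-1}$, and this number equals $\dim \Ext^1_{\sf H}(\cL_i,\cL_i)$ for every $i$.
\end{theorem}

\begin{proof}
Every element of $SL_2(\bZ)$ is induced by an autoequivalence of $D^b(X)$, and autoequivalences permute the hearts ${\sf C}^\vartheta$ up to shift, compatibly with the action on slopes \cite[Section 1]{polish1}. Choose an autoequivalence $\Psi$ whose matrix conjugates $\gamma_0^m$ to the matrix $[\gamma]$ of $\gamma$. Put ${\sf C}=\Psi({\sf C}^\theta)$ and $\cE'_i=\Psi\cE_i$. Then ${\sf C}$ is a shift of some ${\sf C}^\vartheta$ with $\vartheta$ irrational. Every indecomposable object of $D^b(X)$ lies in a shift of ${\sf C}$, and the indecomposable sheaves lie in two consecutive shifts.

Since $\gamma_0$ fixes $\theta$, we have $\gamma{\sf C}={\sf C}[e]$ for some $e$. If $0 \neq M \in {\sf H}$, then $\gamma^lFM \cong F\tau^lM$ is a nonzero sheaf for all $l \gg 0$. Hence $e=0$.

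Let $\rho$ be a linear form on $\mathbb{R}^2$ which is positive on the nonzero objects of ${\sf C}$. Its kernel is the limit of the lines $\mathbb{R}[\cE'_i]$ as $i \to -\infty$, which is the $\alpha^{-2m}$-eigenline of $[\gamma]$. Let $v_+$ be the $\alpha^{2m}$-eigenvector with $\rho(v_+)=1$. It has irrational slope, so its rank is nonzero. If $\cF$ is an indecomposable summand of $FM$ with $M \in {\sf H}$, then $\gamma^l\cF$ is a sheaf for $l \gg 0$, and
$$
\alpha^{-2ml}[\gamma^l\cF] \longrightarrow \rho([\cF])v_+.
$$
So $\cF$ lies in one of the two consecutive shifts above, and $\rho([\cF])$ has the sign of the rank of $v_+$. This sign determines the shift. After composing $\Psi$ with a shift, we may therefore assume that $F({\sf H}) \subset {\sf C}$.

Both adjoints $F$ and $F\tau^{-1}$ of $G$ are now $t$-exact, so $G$ restricts to an exact functor ${\sf C} \to {\sf H}$. Thus the objects $\cL_i:=G\cE'_i$ form an Euler chain. By adjunction and Lemma \ref{lemma.spherical}(1), there are exact sequences
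$$
0 \to \Hom(\cE'_i,\cE'_j) \xrightarrow{G} \Hom(\cL_i,\cL_j) \to \Hom(\gamma\cE'_i,\cE'_j) \to \Ext^1(\cE'_i,\cE'_j).
$$
The object $\Psi^{-1}\gamma\cE'_i$ lies in ${\sf C}^\theta$, has only scalar endomorphisms, and has class $[\cE_{i+2m}]$. So it is a stable bundle with the slope of $\cE_{i+2m}$. Hence the third term vanishes for $j<i+2m$, and $\uL$ is a helix.

We have $\chi(\cE_i,\cE_j)=ds_{j-i-1}$, since both sides satisfy (\ref{eqn.rec}) and they agree for $j=i,i+1$. It follows that
$$
\chi(\cL_i,\cL_j)=H(j-i), \qquad \mbox{where } H(l)=d(s_{l-1}+s_{l-2m-1}),
$$
and that this is the dimension of $\Hom(\cL_i,\cL_j)$ when $j>i+2m$. So the genus is $1-H(0)=1+ds_{2m-1}$, and it equals $\dim\Ext^1(\cL_i,\cL_i)$.

It remains to show that $\uL$ is ample. The functor $G^!=F\tau^{-1}:{\sf H} \to {\sf C}$ is exact and kills no nonzero object. Since $\Hom(\cL_i,M)=\Hom(\cE'_i,G^!M)$, an epimorphism stays surjective under $\Hom(\cL_i,-)$ for $i \ll 0$. The counit $GG^!M \to M$ is an epimorphism, because $G^!$ takes it to a split epimorphism. As $G^!M$ is a quotient of a sum of objects $\cE'_i$ with $i \leq i_0$, the object $M$ is a quotient of a sum of objects $\cL_i$ with $i \leq i_0$. Now \cite[Theorem 2.4]{polish} gives $\cohproj B_{\uL} \simeq {\sf H}$.
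\end{proof}

\begin{remark}
The cover ${\sf H} \to \bP^1_d$ factors through the double cover ${\sf C}^{\theta} \to \bP^1_d$ by way of $\Psi^{-1}G^!$. By Lemma \ref{lemma.spherical}(2), $\alpha^{2m}$ is an eigenvalue of $\tau$ on $K_0({\sf H})\otimes\mathbb{R}$. So for each $d$ we obtain infinitely many inequivalent categories ${\sf H}$.
\end{remark}

\section{An application: helices generated by line bundles}
In this section, $Y$ is a normal projective variety and $\cL$ is a line bundle on $Y$ such that $V=H^0(\cL)$ has dimension $d$. If $(\cL_{-1},\cL_0)=(\cO,\cL)$ extends to a helix, then $\cL$ is globally generated, by (\ref{eqn.euler}). We assume this from now on, and let $Y' \subset \bP^{d-1}$ be the image of $Y$.

A basis $x_1,\ldots,x_d$ of $V$ extends to an Euler chain of vector bundles, unique up to isomorphism. To see this, define $\cL_{i+1}$ for $i \geq 0$ as the cokernel of $\cL_{i-1} \to \cL_i^{\oplus d}$. Suppose that $\sum c_ax_a:\cL_{i-1} \to \cL_i$ is injective on the fibre at some point. Then so is $\sum c'_ax_a:\cL_i \to \cL_{i+1}$, for any $c' \neq 0$ with $\sum c_ac'_a=0$. By induction, the maps $\cL_{i-1} \to \cL_i^{\oplus d}$ are injective on all fibres. For the other half of the chain, put $\cL_{-1-i}=\cL_i^*\otimes\cL$. The bundles obtained are pullbacks of Fibonacci bundles on $\bP^{d-1}$ \cite{brambilla} and their twisted duals. Let $B$ be the orbit algebra of this chain.

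\begin{theorem} \label{thm.line}
If $Y'$ is a rational normal curve, then $\uL$ is not a helix. Otherwise $\uL$ is a helix, and $B(i,j)=A(i,j)$ whenever $j \leq -1$ or $i \geq 0$. Here $A$ is the orbit algebra of the helix generated by $(\cO_{Y'},\cO_{Y'}(1))$ if $Y'$ is an elliptic normal curve, and $A=S$ in all other cases.
\end{theorem}

\begin{proof}
If $Y'$ is a rational normal curve, then $\cL_{-2}$ is the pullback of $\cO_{\bP^1}(-1)^{\oplus(d-1)}$. So $\dim\Hom(\cL_{-2},\cL_{-1}) \geq 2d-2>d$, and $\uL$ is not a helix. We exclude this case.

{\it Step 1: it suffices to prove that $A(-,-1) \to B(-,-1)$ is surjective.} The map $A(i,j) \to B(i,j)$ is injective for $j \leq 0$. In the elliptic case this holds because it is pullback along $Y \to Y'$. If $A=S$, note that $B(1,0)=0$ as in Proposition \ref{prop.free}. So $B(-,0)$ is free and contains $S(-,0)$, and injectivity for $j<0$ follows since $S(i,-)$ is torsion-free.

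Suppose that $j \leq -2$ and $A(-,j+1)=B(-,j+1)$, and let $b \in B(i,j)$. The elements $x_ab$ lie in $A$ and satisfy $\sum x_a(x_ab)=0$. Since $A(i,-)$ is saturated, there is a $b' \in A$ with $x_ab=x_ab'$ for all $a$, and then $b=b'$. By induction, $A(i,j)=B(i,j)$ for $j \leq -1$. The symmetry $\cL_{-1-i}=\cL_i^*\otimes \cL$ gives the same for $i \geq 0$. As $B(-1,0)=V$, the chain is then a helix.

Since $H^0(\cL^{-1})=0$, the module $B(-,-1)$ is left bounded, hence free. As in Proposition \ref{prop.free}, a basis consists of the identity and, for each $q \geq 0$, of $\sigma_q$ elements of $B(-2-q,-1)$. Here $\sigma_q$ is the dimension of the socle in degree $q$ of the module $N_q=\Ext^1(\cL_{-q},\cO)$. By Example \ref{ex.elliptic}, it suffices to show that $\sigma_q=0$ for $q \neq 1$, that $\sigma_1 \leq 1$, and that $\sigma_1=0$ unless $Y'$ is an elliptic normal curve.

{\it Step 2: reduction to curves.} If $\dim Y' \geq 2$, then $N_0=H^1(\cL^{-1})$ is zero. This is Mumford's vanishing theorem \cite[Theorem 2]{mumford}, which holds for a semiample line bundle with image of dimension at least two on a normal complete variety in characteristic zero. All $\sigma_q$ then vanish by Lemma \ref{lemma.count}.

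If $Y'$ is a curve, the Stein factorization and the projection formula allow us to assume that $Y$ is a smooth curve. Let $\pi:Y \to C$ be the map to the normalization of $Y'$, so that $\cL=\pi^*\cL'$ and $H^0(\cL')=V$. As this linear system is complete, $C$ has positive genus, and it has genus one exactly when $Y'$ is an elliptic normal curve. If $D$ is an effective divisor on $C$ of degree at most $d-1$, multiplication by a nonzero section of $\cL'(-D)$ shows that
\begin{equation} \label{eqn.descend}
H^0(Y,\cO(\pi^*D))=H^0(C,\cO(D)).
\end{equation}

{\it Step 3: the case of a curve.} We use the filtration of kernel bundles from \cite[Section 1.4]{lazarsfeld}. Let $W$ be either $V$ or a general hyperplane in $V$, let $w=\dim W$, and let $\cM_W$ be the kernel of $W \otimes \cO_Y \to \cL$. Let $D=p_1+\cdots+p_{w-2}$ be a sum of general points of $C$. The sections in $W$ vanishing on $D$ form a pencil which generates $\cL'(-D)$. This is clear if $w=2$. If $w>2$, then $W$ maps $C$ birationally onto its image, and the assertion follows from the general position theorem \cite[Chapter III, \S 1]{ACGH}. The snake lemma gives, after dualizing, an exact sequence
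\begin{equation} \label{eqn.laz}
0 \longrightarrow \bigoplus_{t=1}^{w-2}\cO(\pi^*p_t) \longrightarrow \cM_W^* \longrightarrow \cL(-\pi^*D) \longrightarrow 0.
\end{equation}
By (\ref{eqn.descend}), the left term has $w-2$ independent sections, and the right term has $d-w+2$. Hence $h^0(\cM_W^*) \leq d$. On the other hand, the sequence $0 \to \cL^{-1} \to W^*\otimes\cO \to \cM_W^* \to 0$ shows that
$$
\dim\{y \in N_0 : Wy=0\}=h^0(\cM_W^*)-w.
$$

Taking $W$ to be a hyperplane and applying Lemma \ref{lemma.count}, we find that $\sigma_q=0$ for $q \geq 2$ and that $\sigma_1 \leq 1$. Taking $W=V$, so that $\cM_V=\cL_{-2}$, we find that $\sigma_0=0$ and that (\ref{eqn.laz}) is exact on global sections. In particular, $H^1(\cO(\pi^*p_1)) \to H^1(\cM_V^*)$ is injective.

Finally, suppose that $\eta \in N_1=H^1(\cO)$ is a nonzero element of the socle. Since $\sigma_0=0$, the $x_a$ span $H^0(\cM_V^*)$, so the product of $\eta$ with every section of $\cM_V^*$ is zero. Applying this to the canonical section of $\cO(\pi^*p_1)$, we see that $\eta$ maps to zero in $H^1(\cO(\pi^*p_1))$ for general $p_1$. So for two general points $p',p''$, the class $\eta$ is represented by a principal part along $\pi^*p'$, and also by one along $\pi^*p''$. Their difference comes from a nonconstant section of $\cO(\pi^*(p'+p''))$. By (\ref{eqn.descend}), $h^0(C,\cO(p'+p'')) \geq 2$ for general $p'$ and $p''$, so $C$ has genus one.
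\end{proof}

We can now assemble the proof of Theorem \ref{thm.main}. Part (1) is Corollary \ref{cor.coh} together with Proposition \ref{prop.tail}, and part (2) is Theorem \ref{thm.realize}. For part (3), apply (1) to the helix of Theorem \ref{thm.smooth}, and then use (2) to find a helix on $Y$ whose orbit algebra has the same tail. Part (4) follows from Theorem \ref{thm.line} and \cite[Theorem 1.1]{CN}, since the cover depends only on the tail and every line bundle of degree $d$ on an elliptic curve has the form $\cO(dp)$.

\begin{thebibliography}{99}

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, {\it Geometry of algebraic curves, Vol. I}, Springer, New York, 1985.

\bibitem{barbacovi} F. Barbacovi, On the composition of two spherical twists, arXiv:2006.06016.

\bibitem{brambilla} M. C. Brambilla, Cokernel bundles and Fibonacci bundles, {\it Math. Nachr.} {\bf 281} (2008), 499--516.

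\bibitem{CN} D. Chan and A. Nyman, Morphisms to noncommutative projective lines, {\it Proc. Amer. Math. Soc.} {\bf 149} (2021); arXiv:1912.02921.

\bibitem{CNlin} D. Chan and A. Nyman, Noncommutative linear systems and noncommutative elliptic curves, {\it Trans. Amer. Math. Soc.} {\bf 377} (2024); arXiv:2211.12465.

\bibitem{CNtwo} D. Chan and A. Nyman, Two-periodic elliptic helices: classification and geometry, arXiv:2511.09825.

\bibitem{DG} Yu. Drozd and G.-M. Greuel, Tame and wild projective curves and classification of vector bundles, {\it J. Algebra} {\bf 246} (2001), 1--54.

\bibitem{HRS} D. Happel, I. Reiten and S. Smal{\o}, Tilting in abelian categories and quasitilted algebras, {\it Mem. Amer. Math. Soc.} {\bf 120} (1996), no. 575.

\bibitem{lazarsfeld} R. Lazarsfeld, A sampling of vector bundle techniques in the study of linear series, in {\it Lectures on Riemann surfaces (Trieste, 1987)}, World Scientific, 1989, 500--559.

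\bibitem{mandel} T. Mandel, Classification of rank 2 cluster varieties, {\it SIGMA} {\bf 15} (2019), Paper 042.

\bibitem{mumford} D. Mumford, Pathologies III, {\it Amer. J. Math.} {\bf 89} (1967), 94--104.

\bibitem{orevkov} S. Yu. Orevkov, Quasipositivity problem for 3-braids, {\it Turkish J. Math.} {\bf 28} (2004), 89--93.

\bibitem{piont} D. Piontkovski, Coherent algebras and noncommutative projective lines, {\it J. Algebra} {\bf 319} (2008), 3280--3290.

\bibitem{polish1} A. Polishchuk, Noncommutative two-tori with real multiplication as noncommutative projective varieties, {\it J. Geom. Phys.} {\bf 50} (2004), 162--187.

\bibitem{polish} A. Polishchuk, Noncommutative proj and coherent algebras, {\it Math. Res. Lett.} {\bf 12} (2005), 63--74.

\bibitem{ST} P. Seidel and R. Thomas, Braid group actions on derived categories of coherent sheaves, {\it Duke Math. J.} {\bf 108} (2001), 37--108.

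\bibitem{zhang} J. J. Zhang, Non-noetherian regular rings of dimension 2, {\it Proc. Amer. Math. Soc.} {\bf 126} (1998), 1645--1653.

\end{thebibliography}

\end{document}
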